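\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Spatial mixing and zeros of partition functions]
{Spatial Mixing and Zeros of Partition Functions:\\ Planar Graphs and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

There are two standard ways to say that a spin system undergoes no phase transition, and this paper
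compares them. Consider, for instance, the hard-core model on a class $\cG$ of finite graphs of bounded degree.
An independent set $I$ of $G\in\cG$ is chosen with probability $\lambda^{|I|}/Z_G(\lambda)$, where
\[ Z_G(\lambda)=\sum_{I}\lambda^{|I|}. \]
The model has \emph{strong spatial mixing} at $\lambda>0$ if a change of boundary conditions at distance
$r$ from a vertex affects that vertex by $O(e^{-\alpha r})$ for some $\alpha>0$, uniformly over $\cG$.
It is \emph{zero-free} at $\lambda$ if there is a complex neighborhood of $\lambda$ in which no $Z_G$ vanishes.

For subsets of $\Z^d$, properties of these two kinds are equivalent. This is part of the theory of complete
analyticity of Dobrushin and Shlosman \cite{DS}. For other graphs, Gamarnik \cite{Gamarnik} deduced decay of
correlations from the absence of zeros under an amenability hypothesis. Regts \cite{Regts} proved that
zero-freeness along an interval $[0,\lambda]$ implies strong spatial mixing, for every class of bounded degree
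which is closed under induced subgraphs.

The converse problem is whether strong spatial mixing excludes zeros on graphs of exponential growth.
The known results begin from stronger hypotheses. Contraction of a tree recursion is used in
\cite{LSS,PR,ShaoSun}. Peters, Regts and Reppekus \cite{PRR}, who take up the problem for the hard-core model,
assume ``very strong'' spatial mixing, which is mixing on the trees of self-avoiding walks of the graphs.
Shao and Shi \cite{ShaoShi} assume coupling independence. Strong spatial mixing supplies
the latter when $e^{-\alpha r}$ decays faster than spheres grow, but the usual argument gives nothing
when $\alpha$ is small. Ordinary mixing at an arbitrary rate was shown by Yin and Zhang \cite{YZ}
to suffice for approximate counting on planar graphs. To our knowledge it has not been known to exclude
zeros on planar graphs, even for the hard-core model.

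We prove that it does. The result holds at every rate $\alpha>0$, for any finite number of spins,
and with hard constraints. It holds on every class of bounded degree in which the \emph{treewidth} of balls,
rather than their volume, grows subexponentially. In particular it holds on every class of bounded degree which
excludes a minor. For arbitrary graphs of bounded degree we obtain a dichotomy: under strong spatial mixing,
zeros either stay a fixed distance away, or approach at least as fast as a negative power of the volume.
In the generality of our theorem some hypothesis on the graphs is necessary. We make no further claim
about the hard-core model on classes which violate ours.

\section{The setting and the results}

Let $G$ be a finite graph with vertex set $V$ and maximum degree at most $\Delta$, where $\Delta\ge2$.
Denote its distance function by $d$. Let $Q$ be a finite set of spins. For each nonempty clique $K\subset V$ let a
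weight $w_K:Q^K\to[0,\infty)$ be given, and assume that $\prod_K w_K(\sigma_K)$ does not vanish for all $\sigma\in Q^V$.
The Gibbs measure $\mu$ is the probability measure on $Q^V$ proportional to this product.
In most applications only vertices and edges carry nontrivial weights.

A \emph{pinning} is an element $\tau\in Q^\Lambda$, with $\Lambda\subset V$ possibly empty, such that
$\mu(\sigma_\Lambda=\tau)>0$. The vertices outside $\Lambda$ are called \emph{free}.
We write $\mu^\tau$ for $\mu$ conditioned on $\sigma_\Lambda=\tau$, and $\E^\tau$ for the corresponding expectation.

Two hypotheses, involving constants $b,\alpha>0$ and $A\ge1$, are assumed throughout. The first is that
\begin{equation}\label{H1}
\mu^\tau(\sigma_v=a)\in\{0\}\cup[b,1]
\end{equation}
for all pinnings $\tau$, all $v\in V$ and all $a\in Q$. This holds, with $b$ independent of $G$, for any fixed
system with positive weights, such as the Ising and Potts models. For the hard-core model it holds with
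$b=\min(1,\lambda)(1+\lambda)^{-\Delta-1}$. The second hypothesis is strong spatial mixing:
\begin{equation}\label{H2}
|\mu^\tau(\sigma_v=a)-\mu^{\tau'}(\sigma_v=a)|\le Ae^{-\alpha d(v,D)}
\end{equation}
whenever $\tau,\tau'$ are pinnings with the same domain which agree outside $D$.

A \emph{perturbation} is a family $h$ of functions $h_K:Q^K\to\C$, with norm $\norm h=\max_K\max|h_K|$. Put
\begin{equation}
W_h(\tau)=\E^\tau\exp\sum_K h_K(\sigma_K).
\end{equation}
Up to a positive factor, this is the partition function with complex weights $w_Ke^{h_K}$ and boundary condition $\tau$.

\begin{theorem}\label{thm:main}
There exist $c>0$, $R_0<\infty$, and numbers $\eps_R>0$ for $R\ge R_0$, all determined by $\Delta,b,A,\alpha$,
with the following property. Let $\mu$ satisfy \eqref{H1} and \eqref{H2}. Suppose that for some integer $R\ge R_0$,
every ball of radius $R$ in $G$ induces a subgraph of treewidth at most $e^{cR}$. Then
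\begin{equation}\label{conclusion}
W_h(\tau)\ne0\quad\text{for all pinnings $\tau$ and all $h$ with $\norm h\le\eps_R$.}
\end{equation}
\end{theorem}

A class of graphs is said to have \emph{subexponential local treewidth} if the balls of radius $R$ in its members have
treewidth $e^{o(R)}$, uniformly. On such a class one value of $R$ serves for all graphs, so the zero-free
neighborhood does not depend on the graph. Classes of subexponential growth are trivial examples.
A ball of radius $R$ in a planar graph has treewidth at most $3R+1$ \cite{RS}.
A graph of maximum degree $\Delta$ which excludes a fixed minor is contained in the strong product of a path with a
graph of treewidth $O(\Delta)$ \cite{DEMWW}, so its balls have treewidth $O(\Delta R)$.
Since only one radius is involved, the theorem also applies to all graphs of sufficiently large girth.

\begin{corollary}\label{cor:hardcore}
Let $\cG$ be a class of graphs of bounded degree and subexponential local treewidth.
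If the hard-core model on $\cG$ has strong spatial mixing at $\lambda>0$, then it is zero-free at $\lambda$.
If moreover $\cG$ is closed under induced subgraphs, then for each $\lambda_*>0$ the following are equivalent.
\begin{enumerate}
\item Strong spatial mixing holds at every $\lambda\in(0,\lambda_*]$.
\item The model is zero-free at every $\lambda\in[0,\lambda_*]$.
\end{enumerate}
\end{corollary}

Our second theorem requires no geometric hypothesis.

\begin{theorem}\label{thm:gap}
There exist $c'>0$, $R_1<\infty$, and numbers $\eps_R>0$ for $R\ge R_1$, all determined by $\Delta,b,A,\alpha$,
with the following property. Let $\mu$ satisfy \eqref{H1} and \eqref{H2}, and let $R\ge R_1$ be an integer.
Suppose that $W_h(\tau)\neq0$ whenever $\norm h\le e^{-c'R}$ and the free vertices of $\tau$ lie in a ball of radius $R$.
Then \eqref{conclusion} holds.
\end{theorem}

Consider any family of systems with common constants $\Delta,b,A,\alpha$. Let $\varrho(n)$ be the infimum of $\norm h$
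over all zeros of the functions $W_h(\tau)$ for which $\tau$ has at most $n$ free vertices. A ball of radius $R$ has at most
$\Delta^{R+1}$ vertices. Hence Theorem~\ref{thm:gap} shows that either $\inf_n\varrho(n)>0$, or
$\varrho(n)=O(n^{-c'/\log\Delta})$. This is the dichotomy mentioned above.

\begin{remark}
The second alternative can occur, so the treewidth hypothesis cannot be omitted from Theorem~\ref{thm:main}.
Take the critical Ising model in a dyadic square of $\Z^2$. Add a vertex for each dyadic subsquare of side at least $2$,
joined to its four children and to the adjacent squares of the same size. Let the new vertices carry independent uniform spins.
Sites at lattice distance $L$ now lie at distance $O(\log(1+L))$. By the inequality of Ding, Song and Sun \cite{DSS},
the influence of a change of pinning at lattice distance $L$ is at most the magnetization at the center of a box of side
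comparable to $L$ with plus boundary conditions. This decays as a power of $L$ \cite{DHN}, so \eqref{H2} holds.
A uniform zero-free disk in the magnetic field would bound the susceptibility, by the Borel--Carath\'eodory inequality
applied to $|V|^{-1}\log W_h$. But the critical susceptibility is unbounded.
\end{remark}

\section{Outline}

Mixing is a statement about real parameters, and it is insensitive to the size of a real perturbation made far away.
If a conditional probability extends to a bounded holomorphic function of the perturbation, then the
two-constants theorem converts its small oscillation at real points into a small derivative.
The difficulty is that a priori the extension exists only at a radius inversely proportional to the volume.
When spheres grow faster than correlations decay, this loses more than mixing gains.

The proof has two steps. In the first, the radius is improved for a region with small separators.
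Such a region is organized by a binary tree, and the effect of a perturbation travels toward the root in the form of
functions on the separators. Suppose that perturbations of size $\eps$ produce no zeros across $j$ generations.
By mixing and the two-constants theorem, their effect at the top is only about $\eps^\theta$, for a fixed $\theta>0$.
Thus $j$ generations amplify a perturbation by $\eps^{\theta-1}$ rather than by $\eps^{-1}$.
Consequently perturbations of size about $\eps^{2-\theta}$ produce no zeros across $2j$ generations.
Because $2-\theta<2$, iteration yields a radius which decays subexponentially in the height of the tree,
however small $\theta$ may be. The size of the separators enters only polynomially at each stage.

The second step is the proof of Theorem~\ref{thm:gap}. A subexponentially small radius no longer cancels the gain from
mixing. So another use of the two-constants theorem shows that the \emph{sum} of the correlations between a vertex and a large
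sphere is small. An induction on the number of free vertices then excludes zeros in the whole graph.

\section{Notation}

The letter $C$ denotes finite constants which depend only on $\Delta,b,A,\alpha$, and so do all implied constants below.
The closed ball and the sphere with center $v$ and radius $r$ are $B(v,r)$ and $S(v,r)$. They satisfy
\[ |S(v,r)|\le\Delta^r,\qquad |B(v,r)|\le\Delta^{r+1}. \]
Each vertex belongs to at most $2^\Delta$ cliques.
We write $(\xi,\eta)$ for the union of two consistent partial configurations, and $\mu(\xi)$ for the probability that $\sigma$ extends $\xi$.

The measure $\mu^\tau$ is regarded as a measure on all of $Q^V$. It is again a Gibbs measure on $G$, and it satisfies
\eqref{H1} and \eqref{H2} with the same constants. Everything proved for $\mu$ thus applies to $\mu^\tau$.

A tree decomposition of a graph consists of a tree $T$ and sets of vertices $X_t$, $t\in T$, called bags.
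Each edge must lie in some bag, and the nodes whose bags contain a given vertex must form a nonempty subtree.
It follows that each clique lies in some bag. The treewidth is the least possible value of $\max_t|X_t|-1$.
If $T$ is rooted, then $T(t,j)$ denotes the set consisting of $t$ and its descendants in the next $j$ generations.

\section{Preliminary lemmas}

\begin{lemma}\label{lemma:twoconstants}
Equip $\C^N$ with the maximum norm. Let $F$ be holomorphic for $\norm z<\eps$, with $F(0)=0$.
Suppose that $|F|\le M$ everywhere, and that $|F|\le M_0$ at real points. Then
\[ |F(z)|\le 8\sqrt{M_0M}\,\norm z/\eps\qquad\text{for }\norm z\le\eps/8. \]
\end{lemma}

\begin{proof}
We may assume that $M_0\le M$. Let $z=x+iy$ with $\norm z\le\eps/8$. The function $\zeta\mapsto F(x+4\zeta y)$
is holomorphic near the closed unit disk. Its modulus is at most $M$ there, and at most $M_0$ on $[-1,1]$.
In the upper half of the disk, the harmonic measure of $[-1,1]$ at $i/4$ is $1-\frac4\pi\arctan\frac14>\frac12$.
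Hence $|F(z)|\le\sqrt{M_0M}$ by the two-constants theorem. Now apply the Schwarz lemma on complex lines through the origin.
\end{proof}

The next lemma is the usual passage from mixing for one vertex to mixing for a set.

\begin{lemma}\label{lemma:sets}
Let $X,Y\subset V$ satisfy $d(X,Y)\ge\rho\ge1$, and suppose that
\[ \gamma=|X|Ab^{-1}e^{-\alpha\rho}\le\tfrac12. \]
If $\xi\in Q^X$ and $\eta\in Q^Y$ are pinnings, then so is $(\xi,\eta)$, and
\[ e^{-2\gamma}\le\frac{\mu(\xi,\eta)}{\mu(\xi)\mu(\eta)}\le e^{2\gamma}. \]
\end{lemma}

\begin{proof}
Enumerate $X$ as $v_1,v_2,\dots$, and let $\xi_{<i}$ be the restriction of $\xi$ to the first $i-1$ vertices.
By \eqref{H1}, $p_i=\mu^{\xi_{<i}}(\sigma_{v_i}=\xi_{v_i})$ is at least $b$.
Suppose inductively that $(\xi_{<i},\eta)$ is a pinning, and let $p_i'=\mu^{\xi_{<i},\eta}(\sigma_{v_i}=\xi_{v_i})$.
The number $p_i$ is an average of the quantities obtained from $p_i'$ by varying $\eta$. So \eqref{H2} gives
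\[ |p_i'/p_i-1|\le Ab^{-1}e^{-\alpha\rho}=\gamma/|X|\le\tfrac12. \]
Thus $p_i'>0$, which continues the induction, and $|\log(p_i'/p_i)|\le2\gamma/|X|$.
The ratio in the statement equals $\prod_i p_i'/p_i$.
\end{proof}

We also need tree decompositions of a special form. The proof of the following lemma is postponed to \S\ref{section:tree}.

\begin{lemma}\label{lemma:tree}
Let $n\ge2$. A graph with at most $n$ vertices, maximum degree at most $\Delta$, and treewidth at most $k$
has a rooted tree decomposition with the following properties.
\begin{enumerate}
\item Each node has at most two children, and the height is at most $C\log n$.
\item Each bag has at most $3k+3$ vertices.
\item Each vertex lies in the bags of at most $\Delta+1$ nodes of any one depth.
\end{enumerate}
\end{lemma}

\section{Absence of zeros in regions of small treewidth}

Define
\begin{equation}
\theta=\frac{\alpha}{2(\alpha+\log\Delta)}\in(0,\tfrac12),\qquad \kappa=\log_2(2-\theta)\in(0,1).
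\end{equation}
This section carries out the first step of the outline.

\begin{proposition}\label{prop:treewidth}
Let $2\le k\le n$. Suppose that the free vertices of $\tau$ induce a subgraph with at most $n$ vertices and treewidth at most $k$.
Then $W_h(\tau)\ne0$ whenever
\[ \norm h\le\exp\big(-C(\log n)^\kappa(\log k)^{1-\kappa}\big). \]
\end{proposition}

\subsection{Safe radii}
Let $U$ be the set of free vertices. Replace $\mu$ by $\mu^\tau$, so that the spins outside $U$ are deterministic.
Fix a decomposition $(X_t)_{t\in T}$ of the subgraph induced by $U$ as in Lemma~\ref{lemma:tree}, and put $m=3k+3$.
Distances continue to be measured in $G$.

For a family $f$ of arbitrary functions $f_s:Q^{X_s}\to\C$, indexed by $s\in T(t,j)$, let $\norm f=\max_s\max|f_s|$.
For each pinning $\xi\in Q^{X_t}$ define
\begin{equation}
M_{t,f}(\xi)=\E^\xi\exp\sum_{s\in T(t,j)}f_s(\sigma_{X_s}).
\end{equation}

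\begin{definition}
A number $\eps\in(0,1]$ is \emph{safe at height $j$} if for every node $t$, and every family $f$ on $T(t,j)$ with $\norm f<\eps$,
one can write $M_{t,f}=\zeta e^g$, where $\zeta$ is a nonzero constant and $\max_\xi|g(\xi)|\le1$.
\end{definition}

The number $2^{-j-3}$ is safe at height $j$. Indeed $T(t,j)$ has fewer than $2^{j+1}$ nodes, so the exponent
has modulus at most $\frac14$, and $|M_{t,f}-1|\le e^{1/4}-1<\frac12$.

\subsection{The gain from mixing}

\begin{lemma}\label{lemma:gain}
There is a constant $C_1\ge1$, depending only on $\Delta,b,A,\alpha$, with the following property. Let $\eps$ be safe at height $j$,
and let $f$ be a family on $T(t,j)$ with $\norm f\le\eps/8$. Then $M_{t,f}=\zeta e^g$, where $\zeta\ne0$ is constant and
\[ \max|g|\le C_1m(j+1)\,\eps^{\theta-1}\norm f. \]
\end{lemma}

\begin{proof}
Fix pinnings $\xi,\xi_0\in Q^{X_t}$. For $\norm f<\eps$ let $F(f)$ be the principal logarithm of $M_{t,f}(\xi)/M_{t,f}(\xi_0)$.
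Since $\eps$ is safe and $2<\pi$, the function $F$ is holomorphic and $|F|\le2$. Also $F(0)=0$.

Let $f$ be real, and let $\rho\ge1$ be an integer. Let $Y$ be the set of vertices at distance at least $\rho$ from $X_t$.
At most $m\Delta^\rho$ vertices lie outside $Y$. By property (3) of Lemma~\ref{lemma:tree}, at most
$m\Delta^\rho(\Delta+1)(j+1)$ nodes of $T(t,j)$ have bags not contained in $Y$.
Deleting their terms from the exponent changes each value of $\log M_{t,f}$ by at most $\eps$ times this number.
The sum of the remaining terms is a real function $\Psi$ of $\sigma_Y$.

Put $\gamma=mAb^{-1}e^{-\alpha\rho}$. If $\gamma\le\frac12$, then Lemma~\ref{lemma:sets} gives
\[ e^{-2\gamma}\,\E e^\Psi\le\E^\xi e^\Psi\le e^{2\gamma}\,\E e^\Psi, \]
regardless of the size of $\Psi$, and the same holds for $\xi_0$. Therefore
\begin{equation}\label{realbound}
|F(f)|\le 2\eps m\Delta^\rho(\Delta+1)(j+1)+4\gamma.
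\end{equation}
If $\gamma>\frac12$, then \eqref{realbound} holds because $|F|\le2$.

Choose $\rho=1+\lfloor\log(1/\eps)/(\alpha+\log\Delta)\rfloor$. Then $e^{-\alpha\rho}\le\eps^{2\theta}$ and
$\eps\Delta^\rho\le\Delta\eps^{2\theta}$. So $|F|\le Cm(j+1)\eps^{2\theta}$ at real points.
For complex $f$ with $\norm f\le\eps/8$, Lemma~\ref{lemma:twoconstants} yields
\[ |F(f)|\le C\sqrt{m(j+1)}\;\eps^{\theta-1}\norm f. \]
Take $\zeta=M_{t,f}(\xi_0)$ and $g(\xi)=F(f)$.
\end{proof}

\subsection{Doubling the height}

\begin{lemma}\label{lemma:doubling}
If $j\ge1$ and $\eps$ is safe at height $j$, then
\[ \eps'=\frac{\eps^{2-\theta}}{8C_1m(j+1)} \]
is safe at height $2j$.
\end{lemma}

\begin{proof}
Let $f$ be a family on $T(t,2j)$ with $\norm f<\eps'$, and let $L$ be the set of descendants of $t$ in generation $j$.
For $s\in L$ let $f^s$ be the restriction of $f$ to $T(s,j)$. Since $\eps'\le\eps/8$, Lemma~\ref{lemma:gain} gives
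\[ M_{s,f^s}=\zeta_se^{g_s},\qquad \zeta_s\ne0,\qquad \max|g_s|\le\eps/8. \]

Let $Y_s$ be the set of vertices which occur in bags of descendants of $s$, but not in $X_s$.
By the definition of a tree decomposition, such a vertex occurs only in bags of proper descendants of $s$.
So the sets $Y_s$, $s\in L$, are disjoint from each other and from the bags of $T(t,j)$.
Moreover every neighbor of a vertex of $Y_s$ lies in $Y_s\cup X_s\cup(V\setminus U)$.

Condition on all spins outside $\bigcup_{s\in L}Y_s$. The configurations $\sigma_{Y_s}$ become independent, and the law of
$\sigma_{Y_s}$ depends only on $\sigma_{X_s}$. Consequently
\[ M_{t,f}=\Big(\prod_{s\in L}\zeta_s\Big)M_{t,f'}, \]
where $f'$ is the family on $T(t,j)$ given by $f'_s=g_s$ for $s\in L$ and $f'_s=f_s$ otherwise.
Since $\norm{f'}<\eps$ and $\eps$ is safe at height $j$, the right-hand side has the required form.
\end{proof}

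\subsection{Proof of Proposition~\ref{prop:treewidth}}
Let $j_0=\lceil\log_2m\rceil$ and $j_i=2^ij_0$. Starting from $2^{-j_0-3}$ and applying Lemma~\ref{lemma:doubling} repeatedly,
we obtain numbers $e^{-x_i}$ which are safe at height $j_i$. They satisfy $x_0\le3j_0$ and
\[ x_{i+1}=(2-\theta)x_i+\log\big(8C_1m(j_i+1)\big)\le(2-\theta)x_i+C(i+1)j_0. \]
Since $\sum_i(i+1)(2-\theta)^{-i}$ converges,
\[ x_i\le Cj_0(2-\theta)^i=Cj_02^{\kappa i}. \]
Let $i\ge0$ be the least index for which $j_i$ is at least the height of $T$.
Since $j_0$ is comparable to $\log k$ and $k\le n$, we have $2^i\le C\log n/\log k$. Hence
\[ x_i+\log(2^\Delta m)\le C(\log n)^\kappa(\log k)^{1-\kappa}. \]

Now let $h$ be a perturbation with $2^\Delta m\norm h<e^{-x_i}$. The cliques disjoint from $U$ contribute a nonzero constant factor to $W_h(\tau)$.
Assign each other clique $K$ to one node whose bag contains $K\cap U$. Let $f_s$ be the sum of the functions $h_K$ assigned to $s$,
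with the pinned spins substituted. Then $\norm f\le2^\Delta m\norm h<e^{-x_i}$.
At the root $t$ we thus have $M_{t,f}=\zeta e^g$ with $|g|\le1$. So $W_h(\tau)$ is a nonzero multiple of an average of the numbers $e^{g(\xi)}$.
All of these have positive real parts, so $W_h(\tau)\ne0$. \qed

\section{Completion of the proofs}

\subsection{Correlations with a sphere}
Define
\begin{equation}
\cI(\tau,v,r)=\max_{a\in Q}\sum_{u\in S(v,r)}\ \sum_{x\in Q}
\big|\Cov^\tau(\one_{\sigma_v=a},\one_{\sigma_u=x})\big|,
\end{equation}
where the covariance is taken under $\mu^\tau$. Put
\[ \beta=\frac{\alpha}{2\alpha+\log\Delta},\qquad c'=\frac{\alpha\beta}6. \]

\begin{lemma}\label{lemma:sphere}
Let $R$ be sufficiently large, and let $r=\lfloor\beta R\rfloor$.
Under the hypotheses of Theorem~\ref{thm:gap},
\[ \cI(\tau,v,r)\le Ce^{-\alpha r/4}\qquad\text{for all $\tau$ and $v$.} \]
\end{lemma}

\begin{proof}
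Suppose first that all free vertices of $\tau$ lie in $B(v,R)$. Write $\eps=e^{-c'R}$ and $S=S(v,r)$. Fix $a\in Q$.
Let $g=\sum_{u\in S}g_u(\sigma_u)$ with $g_u:Q\to\{-1,1\}$, and set
\[ p(z)=\frac{\E^\tau(\one_{\sigma_v=a}\,e^{zg})}{\E^\tau e^{zg}}. \]
By hypothesis $p$ is holomorphic for $|z|<\eps$. Apply the hypothesis again, to the perturbation $zg+\zeta\one_{\sigma_v=a}$. It gives
\[ 1+(e^\zeta-1)p(z)\ne0\qquad\text{for }|z|<\eps,\ |\zeta|\le\eps. \]
The values of $e^\zeta-1$ cover the disk of radius $\eps/2$ about $0$. Hence $|p(z)|\le2/\eps$, and $|p(z)-p(0)|\le3/\eps$.

For real $z$, the number $p(z)$ is an average of the probabilities $\mu^{\tau,\eta}(\sigma_v=a)$ over the pinnings $\eta\in Q^S$ of $\mu^\tau$.
So $|p(z)-p(0)|\le Ae^{-\alpha r}$ by \eqref{H2}. Lemma~\ref{lemma:twoconstants} gives
\[ |\Cov^\tau(\one_{\sigma_v=a},g)|=|p'(0)|\le C\eps^{-3/2}e^{-\alpha r/2}\le Ce^{-\alpha r/4}. \]
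Choosing the signs $g_u(x)$ to match those of the covariances, we obtain the conclusion in this case.

For general $\tau$, let $\eta$ be any pinning of $\mu^\tau$ with domain $Y=V\setminus B(v,R)$.
For each $u\in S$ apply Lemma~\ref{lemma:sets} to $\mu^\tau$, with $X=\{u,v\}$ and $\rho=R-r$.
The laws of $(\sigma_u,\sigma_v)$ under $\mu^\tau$ and $\mu^{\tau,\eta}$ differ by $O(e^{-\alpha(R-r)})$ in total variation. Therefore
\[ \cI(\tau,v,r)\le\cI((\tau,\eta),v,r)+C\Delta^re^{-\alpha(R-r)}. \]
By the choice of $\beta$, the last term is at most $Ce^{-\alpha r}$.
\end{proof}

\subsection{Induction on the free vertices}
Inductions on ratios of partition functions are a standard way of excluding zeros; see \cite{LSS,PR}, and compare \cite{ShaoShi}.
The device of exposing a sphere one vertex at a time, at the cost of a harmonic sum, comes from the coupling arguments of \cite{CLMM,CFGZZ}.

\begin{lemma}\label{lemma:induction}
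Let $r\ge1$ satisfy $Ab^{-1}e^{-\alpha r}\le\frac12$. Suppose that $\cI(\tau,v,r)\le\iota$ for all $\tau$ and $v$, where
\begin{equation}\label{iota}
\iota\,(1+r\log\Delta)\le b/24.
\end{equation}
Then $W_h(\tau)\ne0$ for all pinnings $\tau$, provided that $\norm h\le2^{-\Delta}\Delta^{-2r}/100$.
\end{lemma}

\begin{proof}
Write $W=W_h$ and $\delta=\Delta^{-r}$. We prove by induction on the number of free vertices of $\tau$ that $W(\tau)\neq0$, and that
\begin{equation}\label{induction}
|W(\tau^+)-W(\tau)|\le\delta|W(\tau)|
\end{equation}
for every pinning $\tau^+$ which extends $\tau$ to one more vertex. If there are no free vertices, then $W(\tau)$ is an exponential and there is nothing more to prove.

Let $v$ be a free vertex of $\tau$, and let $a,a'$ be values of $\sigma_v$ which have positive probability under $\mu^\tau$.
Denote the two resulting pinnings by $(\tau,a)$ and $(\tau,a')$. It suffices to show that
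\begin{equation}\label{goal}
|W(\tau,a)-W(\tau,a')|\le\tfrac12\delta|W(\tau,a')|.
\end{equation}
Indeed $W(\tau)$ is an average of the numbers $W(\tau,a)$, so it obeys the same bound.
Since $W(\tau,a')\ne0$ and $\delta\le1$, this gives $W(\tau)\ne0$ and \eqref{induction} for $\tau^+=(\tau,a')$.

Let $S=S(v,r)$ and $N=|S|\le1/\delta$. Let $\nu=\mu^{\tau,a}$ and $\nu'=\mu^{\tau,a'}$.
Below, $\xi$ ranges over the pinnings of $\mu^\tau$ whose domains are subsets of $S$.
By Lemma~\ref{lemma:sets}, each such $\xi$ is a pinning of both $\nu$ and $\nu'$. Put $W'(\xi)=W(\tau,a',\xi)$.
By the induction hypothesis,
\begin{equation}\label{size}
|W'(\xi)|\le(1+\delta)^N|W(\tau,a')|\le3|W(\tau,a')|,
\end{equation}
and extending $\xi$ to one more vertex changes $W'(\xi)$ by at most $3\delta|W(\tau,a')|$.
If that vertex is already pinned by $\tau$, the change is zero.
Both $a$ and $a'$ have probability at least $b$ under $\mu^{\tau,\xi}$. So the bound on $\cI((\tau,\xi),v,r)$ gives
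\begin{equation}\label{influence}
\sum_{u\in S}\sum_{x\in Q}\big|\nu(\sigma_u=x\mid\xi)-\nu'(\sigma_u=x\mid\xi)\big|\le2\iota/b.
\end{equation}

Sample $\sigma$ from $\nu$, and expose its values on $S$ in an independent, uniformly random order.
Let $\xi_i$ be the pinning seen after $i$ steps. For $u\in S$ outside the domain of $\xi$, write $\xi^{u,x}$ for the extension of $\xi$ by the value $x$ at $u$.
Sums over $x$ will be restricted to those values for which this is a pinning of $\mu^\tau$. Since $W'$ is a conditional expectation under $\nu'$,
\[ \sum_x\nu'(\sigma_u=x\mid\xi)\big(W'(\xi^{u,x})-W'(\xi)\big)=0. \]
Hence the conditional expectation of $W'(\xi_{i+1})-W'(\xi_i)$, given that $\xi_i=\xi$, equals
\[
\frac1{N-i}\sum_{u}\sum_x\big(\nu(\sigma_u=x\mid\xi)-\nu'(\sigma_u=x\mid\xi)\big)\big(W'(\xi^{u,x})-W'(\xi)\big),
\]
where $u$ runs over the unexposed vertices of $S$. By \eqref{influence}, its modulus is at most
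$6\iota b^{-1}\delta|W(\tau,a')|/(N-i)$. Sum over $0\le i<N$. The harmonic sum is at most $1+r\log\Delta$, so \eqref{iota} gives
\begin{equation}\label{outer}
|\E_\nu W'(\sigma_S)-W(\tau,a')|\le\tfrac14\delta|W(\tau,a')|.
\end{equation}

It remains to compare $\E_\nu W'(\sigma_S)$ with $W(\tau,a)=\E_\nu W(\tau,a,\sigma_S)$.
Split $\sum_Kh_K$ as $H_0+H_1$, where $H_0$ collects the cliques which meet $B(v,r-1)$.
Then $|H_0|\le2^\Delta\Delta^r\norm h\le\delta/100$. Once all of $S$ is pinned, the spins in $B(v,r-1)$ are independent of those outside $B(v,r)$.
So for $\xi$ with domain $S$,
\[ W(\tau,a,\xi)=\E^{\tau,a,\xi}e^{H_0}\cdot\E^{\tau,\xi}e^{H_1}, \]
and likewise for $a'$. In both cases the first factor lies within $\delta/90$ of $1$, and the second factor is the same. With \eqref{size}, this gives
\[ |W(\tau,a,\xi)-W'(\xi)|\le\tfrac1{40}\delta|W'(\xi)|\le\tfrac14\delta|W(\tau,a')|. \]
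Averaging with respect to $\nu$ and adding \eqref{outer}, we obtain \eqref{goal}.
\end{proof}

\subsection{The theorems and the corollary}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $r=\lfloor\beta R\rfloor$, and let $\iota=Ce^{-\alpha r/4}$ be the bound from Lemma~\ref{lemma:sphere}.
If $R_1$ is large enough, then the hypotheses of Lemma~\ref{lemma:induction} hold for every $R\ge R_1$.
Thus \eqref{conclusion} holds with $\eps_R=2^{-\Delta}\Delta^{-2r}/100$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $C$ as in Proposition~\ref{prop:treewidth}, choose $c\in(0,\log\Delta]$ so small that
\[ C(2\log\Delta)^\kappa c^{1-\kappa}\le c'. \]
This is possible because $\kappa<1$. Choose $R_0\ge\max(R_1,1)$ with $e^{cR_0}\ge2$.
If the free vertices of $\tau$ lie in a ball of radius $R$, then Proposition~\ref{prop:treewidth} applies with $n=\Delta^{R+1}$ and $k=e^{cR}$.
It shows that $W_h(\tau)\ne0$ for $\norm h\le e^{-c'R}$. Theorem~\ref{thm:gap} now gives \eqref{conclusion}.
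\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hardcore}]
Let $Q=\{0,1\}$, take $h_{\{v\}}(\sigma_v)=z\sigma_v$ for every vertex, and take $h_K=0$ for all other cliques.
For the empty pinning, $W_h=Z_G(\lambda e^z)/Z_G(\lambda)$. So the first assertion follows from Theorem~\ref{thm:main}.
Independence polynomials of graphs of bounded degree have no zeros in a fixed disk about the origin \cite{ScottSokal}.
Hence (1) implies (2). The reverse implication, for any class of bounded degree closed under induced subgraphs, is the theorem of Regts \cite{Regts}.
\end{proof}

\section{Proof of Lemma~\ref{lemma:tree}}\label{section:tree}

By a theorem of Bodlaender \cite{Bodlaender}, a graph with at most $n$ vertices and treewidth at most $k$ has a rooted binary tree decomposition
$(X_t)$ of height $O(\log n)$, whose bags have at most $3k+3$ vertices. We obtain property (3) by deleting superfluous vertices from the bags.
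In this proof, distances are measured in the graph being decomposed.

For each vertex $v$ let $t(v)$ be the node nearest the root whose bag contains $v$.
Let $U_t$ be the set of all $v$ for which $t(v)$ is $t$ or a descendant of $t$. Define
\[ X_t'=\{v\in X_t: d(v,U_t)\le1\}. \]

We check that $(X'_t)$ is a tree decomposition. Clearly $v\in X'_{t(v)}$. Suppose that $v\in X'_t$ with $t\ne t(v)$, and let $s$ be the parent of $t$.
Then $v\in X_s$ and $U_s\supset U_t$, so $v\in X_s'$. Thus the nodes whose new bags contain $v$ form a subtree.
Next let $uv$ be an edge, contained in $X_t$. Both $t(u)$ and $t(v)$ lie on the path from $t$ to the root; say $t(u)$ is met no later than $t(v)$.
Then $X_{t(u)}$ contains both $u$ and $v$. Since $u\in U_{t(u)}$, so does $X'_{t(u)}$.

Finally, the sets $U_t$ belonging to distinct nodes of the same depth are disjoint, and $v\in X'_t$ only if $U_t$ contains $v$ or one of its neighbors.
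This happens for at most $\Delta+1$ nodes of each depth. \qed

\end{document}
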